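\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Cyl}{\mathsf{Cyl}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}

\title{A Few Coins per Turn: Optimal Randomisation Bounds for Multi-Objective POMDPs and Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
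\maketitle

\begin{abstract}
Main and Randour proved that, in a countable POMDP with $d$ payoffs that are integrable under all strategies, every expected payoff vector is obtained by mixing $d+1$ pure strategies. We strengthen the conclusion, remove the integrability hypothesis and extend the result to two-player games.

In a POMDP, every finite expected payoff vector is obtained by a behavioural strategy that uses, over all histories together, at most $d$ more actions than a pure strategy. In a turn-based stochastic game with public observations, for any measurable payoffs with well-defined expectations, every finite worst-case vector is obtained exactly with $d$ extra actions between consecutive moves of the opponent, and every achievable real vector is achieved with $d-1$. Both bounds are optimal. Countable mixtures of such strategies give all vectors with infinite entries. The allowance has to be renewed as the opponent moves: mixing finitely or countably many pure strategies can lose a factor arbitrarily close to $d$, which is the worst possible for non-negative payoffs.
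\end{abstract}

\section{Introduction}

\subparagraph*{The model.}
In a \emph{partially observable Markov decision process} (POMDP), a controller repeatedly chooses an action on the basis of past observations, after which the state changes at random. We also allow some actions to be chosen by an \emph{opponent} who has the same information as the controller. The resulting \emph{games with public observations} include POMDPs and turn-based stochastic games. Each infinite play is evaluated by $d$ measurable payoff functions. The \emph{guarantee} of a strategy is the vector of its $d$ worst-case expected payoffs; in a POMDP, this is just its expected payoff vector. A vector is \emph{achievable} if some guarantee dominates it.

\subparagraph*{Randomised strategies.}
Balancing several payoffs requires randomisation, and we ask how much. For countable POMDPs, the main theorem of Main and Randour~\cite[Thm.~6.2, Cor.~6.7]{MR25} assumes that the payoffs are integrable under all strategies. It states that each expected payoff vector is obtained by an initial lottery over $d+1$ pure strategies, and is dominated using a lottery over $d$. When expectations are well-defined but possibly infinite, they obtain approximations~\cite[Thm.~6.5]{MR25}, and achieve the interior points of the achievable set~\cite[Cor.~6.8]{MR25}.

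We use a more demanding measure. The \emph{degree} of a behavioural strategy is the number of actions that it uses beyond one per history, summed over all histories. A strategy of degree $k$ is equivalent to a lottery over $k+1$ pure strategies that agree outside a set of at most $k$ histories. In a game, the moves of the opponent cut the tree of histories into \emph{phases}, and we measure the degree in each phase. A phase may be infinite, and a POMDP consists of a single phase.

\subparagraph*{A simple example.}
A request of type $n\geq1$ arrives with probability $2\cdot3^{-n}$. The controller sees the type and accepts or rejects, aiming for an acceptance probability of exactly $1/2$. Pure strategies fail, as their acceptance probabilities form the Cantor set. A fair lottery between always accepting and always rejecting works, but it leaves the treatment of every type to chance, so its degree is infinite. Degree one is enough: accept type $1$ with probability $3/4$ and reject all other types.

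\subparagraph*{Our contributions.}
The main result is Theorem~\ref{thm:main}. It concerns countable games with public observations, and assumes only that the expectations of the payoffs are well-defined.
\begin{itemize}
\item Every guarantee in $\R^d$ is exactly the guarantee of a strategy of degree at most $d$ in each phase.
\item Every achievable vector of $\R^d$ is achieved by a strategy of degree at most $d-1$ in each phase.
\end{itemize}
Neither bound can be lowered (Examples~\ref{ex:d} and~\ref{ex:simplex}). Without an opponent, these statements contain the theorem of Main and Randour, with a weaker hypothesis and a stronger conclusion. In that case, the first statement even holds when some strategies have no well-defined expectation (Theorem~\ref{thm:pomdp}).

Guarantees with infinite entries are obtained exactly by countable mixtures of strategies of degree at most $d$ in each phase (Corollary~\ref{cor:infinite}). In POMDPs, this turns the approximation theorem of~\cite{MR25} into an exact one.

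We then show that mixing pure strategies is inadequate in games, even for approximation. For every $d\geq2$, in games with three states and bounded non-negative payoffs, countable mixtures of pure strategies can lose a factor arbitrarily close to $d$. So can strategies that randomise finitely often (Theorem~\ref{thm:gap}). A factor of $d$ is what one loses by picking one payoff at random and ignoring the others.

\subparagraph*{Applicability.}
The payoffs need not be bounded, semicontinuous or additive along plays. Thus indicators of arbitrary measurable objectives can be combined with mean payoffs, and with non-negative total rewards or shortest-path costs whose expectations may be infinite. The results concern randomisation only: the strategies may need infinite memory, and the proofs are not effective.

\subparagraph*{Related work.}
Bounds on the number of extra actions are classical for constrained MDPs with additive criteria. They were obtained by Ross~\cite{Ros89} for average rewards and by Feinberg and Shwartz~\cite{FS95,FS96} for discounted rewards. The closest recent result is due to L\'opez-Caro, Jonsson and Calvo-Fullana~\cite{LJC26}, who treat total rewards in non-stationary Borel models under compactness, semicontinuity and convergence assumptions. Finite mixtures in absorbing MDPs are studied in~\cite{FR12,PZ24,DP25}. These works have no opponent and do not cover general payoffs on plays. The extreme-point argument of Section~\ref{sec:pomdp} is in their tradition, and Lemma~\ref{lem:split} is a tree version of the splitting procedure of~\cite{FR12}. The first step of that section combines two classical facts: strategies are mixtures of pure ones~\cite{Aum64,Fei96}, and the mean of a random vector lies in the convex hull of its range~\cite{RW58}.

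In multi-objective stochastic games, randomisation and infinite memory can be necessary~\cite{CFKSW13}; see~\cite{BF16} for decidability results and~\cite{CDGH15} for the role of randomisation with a single objective. We know of no earlier bound on the degree for several general payoffs in games. Our Lemma~\ref{lem:martin} adapts the auxiliary game of Martin~\cite{Mar98}, also developed in~\cite{MS98,FS22}. Pathwise bounded submartingales are used in~\cite{Unb26} to extend Martin's determinacy theorem to unbounded payoffs, and our minorants satisfy a condition of the same kind. Martin's construction loses an arbitrarily small amount of payoff. The additional work here is to remove that loss for all $d$ payoffs at once without increasing the degree. Finally, the opponent in Theorem~\ref{thm:gap} uses orthogonal moves, an idea familiar from balancing games~\cite{Spe77}.

\subparagraph*{Outline.}
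Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:pomdp} treats POMDPs. Section~\ref{sec:cert} describes guarantees through martingales, and Section~\ref{sec:main} combines the two to prove the main theorem. Section~\ref{sec:mixing} studies finite mixing in games. Appendix~\ref{app:closed} answers the question on continuous payoffs left open in~\cite[Sect.~7]{MR25}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Notation.}
We write $\bar\R=\R\cup\{-\infty,+\infty\}$, $a^+=\max(a,0)$ and $a^-=\max(-a,0)$, and set $0\cdot\infty=0$. Vectors are compared component-wise by $\leq$ and lexicographically by $\leq_{\mathsf{lex}}$. The all-ones vector is $\one$, the unit vectors are $\mathbf e_1,\dots,\mathbf e_d$, and $1_E$ is the indicator of a set $E$.

\subparagraph*{Tree games.}
A \emph{tree game} is a countable tree $T$ with root $o$ and no leaves, whose nodes are divided into controller, opponent and chance nodes. A chance node $h$ gives a probability $p(h'\mid h)>0$ to each child $h'$. We let $c(h)>0$ be the product of the chance probabilities on the path from $o$ to $h$. A \emph{play} is an infinite branch $\pi=\pi_0\pi_1\dots$, and $\Cyl(h)$ is the set of plays through $h$. These cylinders generate a metrisable topology in which every open set is a countable disjoint union of cylinders. In particular, finite Borel measures on plays are outer regular.

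A (behavioural) \emph{strategy} of a player gives a distribution over the children of each of that player's nodes. It is \emph{pure} if all these distributions are Dirac. A node or play is \emph{consistent} with a strategy if the strategy gives positive probability to all moves of its player along it. Strategies $\sigma$ of the controller and $\tau$ of the opponent induce a distribution over plays, with expectation $\E^{\sigma,\tau}$. We add a subscript $h$ when the play starts at $h$, and omit the strategy of a player who has no nodes.

A \emph{mixture} draws a strategy at the start and then follows it. By Kuhn's theorem~\cite{Aum64}, every strategy is equivalent to a mixture of pure strategies, and every mixture is equivalent to a strategy. Here, equivalent means inducing the same distribution against all strategies of the other player.

\subparagraph*{Phases and degree.}
An \emph{entry} is the root or a child of an opponent node. Deleting all edges from opponent nodes to their children splits $T$ into subtrees, called \emph{phases}, each rooted at an entry. The opponent nodes of a phase are its \emph{exits}. The \emph{degree} of $\sigma$ in a phase is
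\[
\sum_h\bigl(|\supp(\sigma(h))|-1\bigr),
\]
where $h$ ranges over all controller nodes of the phase.

\subparagraph*{Payoffs and guarantees.}
A \emph{payoff} is a Borel function $f$ from plays to $\bar\R$. It is \emph{unambiguous} for a distribution if $f^+$ or $f^-$ is integrable, and then $\E(f)=\E(f^+)-\E(f^-)$. Following~\cite{MR25}, we call $f$ \emph{universally unambiguously integrable} if it is unambiguous for all pairs of strategies. By Tonelli's theorem, an unambiguous expectation under a mixture is the average of the expectations under its components.

For a tuple $\bar f=(f_1,\dots,f_d)$ of such payoffs, the \emph{guarantee} $\Val(\sigma)\in\bar\R^d$ is given by
\[
\Val_j(\sigma)=\inf_\tau\E^{\sigma,\tau}(f_j).
\]
By Kuhn's theorem, the infimum may be taken over pure $\tau$. We use the following variant of~\cite[Lem.~3.2]{MR25}.

\begin{lemma}\label{lem:negative}
If $\Val_j(\sigma)>-\infty$, then $\sup_\tau\E^{\sigma,\tau}(f_j^-)<\infty$.
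\end{lemma}
\begin{proof}
Otherwise, choose $\tau_n$ with $\E^{\sigma,\tau_n}(f_j^-)\geq2^n$ for each $n\geq1$, and mix these strategies with weights $2^{-n}$. Against this mixture $f_j^-$ is not integrable, so the expectation of $f_j$ is $-\infty$.
\end{proof}

\subparagraph*{Partial observation.}
A POMDP has countable sets of states, actions and observations, a probabilistic transition function, an observation for each state, and here a fixed initial state. States with the same observation have the same non-empty set of enabled actions. In a \emph{game with public observations}, each observation is moreover assigned to the player who acts when it is seen. The strategies of both players depend on the \emph{observation history}, which lists all past observations and actions. Payoffs may depend on the hidden states.

Such a game unfolds into a tree game. The nodes of the players are the observation histories $h$, and the chance nodes are the pairs $ha$ where $a$ is an enabled action. For a history $\xi$ of states and actions, let $c(\xi)$ be the product of its transition probabilities. Let $c(h)$ be the sum of $c(\xi)$ over the histories $\xi$ observed as $h$. We keep only those $h$ with $c(h)>0$, and let chance move from $ha$ to $haz$ with probability $c(haz)/c(h)$. The two games have the same strategies and the same distributions of observed plays. Phases and degrees always refer to this tree.

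\begin{lemma}\label{lem:unfold}
For every non-negative payoff $f$ of a game with public observations, there is a non-negative payoff $\hat f$ of its tree game that is, for all pairs of strategies, a version of the conditional expectation of $f$ given the observed play.
\end{lemma}
\begin{proof}
Given an observation history $h$ of positive probability, a history $\xi$ observed as $h$ has conditional probability $c(\xi)/c(h)$, whatever the strategies. If $f$ is the indicator of a cylinder, its conditional expectation given any sufficiently long $h$ is therefore independent of the strategies. By martingale convergence, the limit superior of these numbers along the observed play is a suitable $\hat f$. The events whose indicators admit a suitable $\hat f$ form a Dynkin system, so all events do. Finally, every non-negative payoff is a series of non-negative multiples of indicators.
\end{proof}

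For a signed payoff, put $\hat f=\widehat{f^+}-\widehat{f^-}$, with value $0$ where both terms are infinite. Whenever $f$ is unambiguous, so is $\hat f$, with the same expectation. This lets us carry out all proofs in tree games.

\section{Bounded degree in POMDPs}\label{sec:pomdp}

In this section there is no opponent. We show that each expectation to be preserved costs one extra action, while any number of further expectations can be maintained in the lexicographic sense for free.

\paragraph{Proof overview.}
We look for an extreme point of the set of suitable strategies. The obstacle is that expected payoffs are not continuous in the strategy. We therefore first pass to a finite mixture. The strategies that stay in the subtree used by this mixture are all dominated by one finite measure, and this restores continuity.

\paragraph{Formal statement and proof.}
We represent strategies by realisation plans~\cite{vS96}. A \emph{plan} is a function $x\colon T\to[0,\infty)$ such that $x(o)=1$, the value at a controller node is the sum of the values at its children, and the children of a chance node have the value of their parent. Necessarily $x\leq1$. The plan of a strategy maps $h$ to the product of the probabilities of the controller's moves leading to $h$. Every plan arises in this way: play $h'$ from $h$ with probability $x(h')/x(h)$, and play purely where $x(h)=0$. The induced distribution satisfies $\Pb^x(\Cyl(h))=c(h)x(h)$, so it is affine in $x$.

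\begin{theorem}\label{thm:pomdp}
Consider a POMDP, or a tree game without opponent nodes. Let $k,\ell\geq0$, and let $\bar f=(f_1,\dots,f_k)$ and $\bar g=(g_1,\dots,g_\ell)$ be payoffs that are integrable under a strategy $\sigma$. There is a strategy $\sigma'$ of degree at most $k$ under which $\bar f$ and $\bar g$ are integrable and
\[
\E^{\sigma'}(\bar f)=\E^\sigma(\bar f),\qquad \E^{\sigma'}(\bar g)\geq_{\mathsf{lex}}\E^\sigma(\bar g).
\]
\end{theorem}
\begin{proof}
It suffices to treat tree games. For a POMDP, we apply Lemma~\ref{lem:unfold} and append the payoffs $\widehat{|f_j|}$ and $\widehat{|g_i|}$ to $\bar g$, so that the original payoffs stay integrable. Write $F=(\bar f,\bar g)$.

\emph{Step 1: a finite mixture.} If an integrable random vector $X$ almost surely lies in a set $D$, then its mean lies in the convex hull of $D$. Indeed, otherwise $D$ lies on one side of a hyperplane through the mean. Then $X$ lies almost surely in that hyperplane, and we conclude by induction on the dimension.

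By Kuhn's theorem, $\E^\sigma(F)$ is the mean of $\E^\rho(F)$ for a random pure strategy $\rho$, and $F$ is integrable under almost every $\rho$. Hence $\E^\sigma(F)$ is a convex combination of vectors $\E^{x_1}(F),\dots,\E^{x_n}(F)$, where the $x_i$ are plans of pure strategies under which $F$ is integrable.

\emph{Step 2: compactness.} Let $K$ be the set of plans that vanish wherever all the $x_i$ vanish. At most $n$ children of each controller node can carry a non-zero value. Thus $K$ is a closed, hence compact, convex subset of $[0,1]^T$.

Put $\nu=\sum_i\Pb^{x_i}$. The $x_i$ take values in $\{0,1\}$, so every $x\in K$ satisfies $x\leq\sum_ix_i$. Therefore $\Pb^x\leq\nu$ on cylinders, on open sets, and by outer regularity on all Borel sets. Each component of $F$ is an $L^1(\nu)$-limit of finite linear combinations of indicators of cylinders. The affine map $x\mapsto\E^x(F)$ is thus a uniform limit of continuous maps on $K$, and is continuous.

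By Step 1, some $x\in K$ satisfies $\E^x(F)=\E^\sigma(F)$. Among the $x\in K$ with $\E^x(\bar f)=\E^\sigma(\bar f)$, maximise $\E^x(g_1),\dots,\E^x(g_\ell)$ successively. The maximisers form a non-empty compact convex set $K'$, which has an extreme point $x$ by the Krein--Milman theorem. Let $\sigma'$ be the strategy defined by $x$. Only its degree remains to be bounded.

\emph{Step 3: the degree.} At each controller node $h$ with $x(h)>0$, fix a default child $h^0$ with $x(h^0)>0$. For every other child $h'$ with $x(h')>0$, define
\[
z_{h'}=\frac{x\cdot1_{T(h')}}{x(h')}-\frac{x\cdot1_{T(h^0)}}{x(h^0)},
\]
where $T(h)$ denotes the subtree rooted at $h$. The number of these functions is the degree of $\sigma'$. They are linearly independent: given a non-trivial finite combination, take $h'$ of least depth with a non-zero coefficient; the value of the combination at $h'$ is that coefficient. Each $z_{h'}$ satisfies the homogeneous form of the equations defining plans, and $|z_{h'}|$ is bounded by a multiple of $x$. So adding a sufficiently small finite combination of them to $x$ gives an element of $K$.

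If there were $k+1$ such functions, some small combination $z\neq0$ would satisfy $\E^{x\pm z}(\bar f)=\E^x(\bar f)$. Write $\E^{x\pm z}(\bar g)=\E^x(\bar g)\pm\Delta$. Lexicographic maximality forces $\Delta=0$. Then $x+z$ and $x-z$ both lie in $K'$, contradicting the extremality of $x$.
\end{proof}

The next lemma compares the degree with the measure used in~\cite{MR25}.

\begin{lemma}\label{lem:split}
Without an opponent, a strategy $\sigma$ of finite degree $k$ is equivalent to a mixture of at most $k+1$ pure strategies that only use moves in the supports of $\sigma$.
\end{lemma}
\begin{proof}
We use induction on $k$. The plan $x$ of $\sigma$ takes finitely many values. Let $\rho$ be a pure strategy using moves in the supports of $\sigma$, let $x_\rho$ be its plan, and let $t>0$ be the minimum of $x$ on the nodes consistent with $\rho$. If $t=1$, then $x=x_\rho$. Otherwise $x'=(x-tx_\rho)/(1-t)$ is a plan that vanishes wherever $x$ does, and also at some further node. A further node of least depth is a child of a controller node where $x'$ is positive. Hence the strategy defined by $x'$, completed by $\rho$ where $x'$ vanishes, has degree less than $k$.
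\end{proof}

Theorem~\ref{thm:pomdp} with $\ell=0$ and Lemma~\ref{lem:split} give~\cite[Thm.~6.2]{MR25}. The case $k=0$ gives the lexicographic result~\cite[Thm.~5.1]{MR25}. For games, we need the two parts simultaneously.

\section{Martingale certificates for guarantees}\label{sec:cert}

We intend to apply Theorem~\ref{thm:pomdp} in every phase of a game. Preserving the expected continuation guarantee in each phase is not enough, since a strategy may postpone collecting its payoff forever. We need a description of guarantees that constrains every play, including those that the original strategy almost never produces.

\subsection{Minorants}

A function $y\colon T\to\R$ is a \emph{minorant of $f$ along a play $\pi$} if
\[
\limsup_ny(\pi_n)\leq f(\pi)\qquad\text{and}\qquad\limsup_ny(\pi_n)<+\infty.
\]
It is a \emph{minorant of $f$} if this holds along all plays. Any function bounded above by the maximum of two minorants is a minorant.

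In this subsection, $\Pb$ is an arbitrary distribution over plays, and we identify a node with its cylinder. The first lemma is a form of the Vitali--Carath\'eodory theorem.

\begin{lemma}\label{lem:vc}
Let $f$ be unambiguous and let $a<\E(f)$ be real. There is an integrable upper semicontinuous $g\leq f$, bounded above, with $\E(g)>a$ and $\E(g^-)\leq\E(f^-)+1$.
\end{lemma}
\begin{proof}
As $f^-$ is integrable, there is $M\geq0$ with $\E(\min(f,M))>a$. Write $M-\min(f,M)=\sum_na_n1_{E_n}$ with real $a_n\geq0$ and Borel sets $E_n$. Choose open sets $O_n\supseteq E_n$ such that $\sum_na_n\Pb(O_n\setminus E_n)$ is less than both $1$ and $\E(\min(f,M))-a$. Then $g=M-\sum_na_n1_{O_n}$ is suitable.
\end{proof}

By upper semicontinuity, $h\mapsto\E(g\mid h)$ is then a minorant of $g$, and of $f$, along every play whose nodes all have positive probability.

The next lemma turns local inequalities into a bound on $\E(f)$. Let $C$ be a set of nodes containing the root. For $h\in C$ and a play $\pi$ through $h$, let $\bar y_h(\pi)$ be the value of $y$ at the first node of $C$ strictly after $h$ on $\pi$. If there is no such node, let $\bar y_h(\pi)=\limsup_ny(\pi_n)$.

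\begin{lemma}\label{lem:sound}
Let $f$ be unambiguous, and let $y$ be a minorant of $f$ along every play whose nodes all have positive probability. Assume that, for every $h\in C$ of positive probability, $\bar y_h$ is integrable on $\Cyl(h)$ and $\E(\bar y_h\mid h)\geq y(h)$. Then $y(o)\leq\E(f)$.
\end{lemma}
\begin{proof}
Suppose that $\E(f)<y(o)$. Lemma~\ref{lem:vc}, applied to $-f$, gives an integrable lower semicontinuous $g\geq f$, bounded below, with $\gamma=y(o)-\E(g)>0$. Put $w(h)=\E(g\mid h)$.

Let $h\in C$ have positive probability and satisfy $y(h)-w(h)\geq\gamma$, as the root does. On almost all plays through $h$ that never meet $C$ again, $\bar y_h\leq f\leq g$. Hence
\[
\gamma\leq\E(\bar y_h-g\mid h)\leq\sum_{h'}\Pb(h'\mid h)\bigl(y(h')-w(h')\bigr),
\]
where $h'$ ranges over the next nodes of $C$ that have positive probability. The weights sum to at most $1$, so some $h'$ satisfies $y(h')-w(h')\geq\gamma$.

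Iterating gives a play $\pi$, whose nodes have positive probability, along which $y\geq w+\gamma$ infinitely often. By lower semicontinuity, $\liminf_nw(\pi_n)\geq g(\pi)$. Thus
\[
g(\pi)+\gamma\leq\limsup_ny(\pi_n)\leq f(\pi)\leq g(\pi).
\]
The limit superior is not $+\infty$ and $g$ is bounded below, so $g(\pi)$ is real. This is a contradiction.
\end{proof}

\subsection{Existence of certificates}

For the rest of this section, the tree game has no controller nodes. We fix a universally unambiguously integrable payoff $f$ and put $v=\inf_\tau\E^\tau(f)$.

A \emph{martingale} is a function $u\colon T\to\R$ such that $u(h')=u(h)$ for all children $h'$ of an opponent node $h$, and $u(h)=\sum_{h'}p(h'\mid h)u(h')$, with absolute convergence, at each chance node. A non-negative martingale satisfies $u(h)\leq u(o)/c(h)$. Consequently, a series of non-negative martingales that converges at the root is a martingale.

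We use Borel determinacy~\cite{Mar75} in the following form~\cite[Thm.~20.5]{Kec95}. In a two-player game of perfect information of length $\omega$ with arbitrary sets of moves, one player has a winning strategy whenever the winning set is Borel for the product of the discrete topologies.

\begin{lemma}\label{lem:martin}
For every real $a<v$, some martingale $u$ with $u(o)=a$ is a minorant of $f$.
\end{lemma}
\begin{proof}
Players I and II play an auxiliary game on positions $(h,r)\in T\times\R$, starting from $(o,a)$. If $h$ is an opponent node, II chooses a child $h'$, and the next position is $(h',r)$. If $h$ is a chance node, I chooses an integrable real function $\varphi$ on its children with mean $r$. Then II chooses a child $h'$, and the next position is $(h',\varphi(h'))$. A run yields a play $\pi$ and numbers $r_n$. Player I wins if $\limsup_nr_n\leq f(\pi)$ and $\limsup_nr_n<+\infty$, which is a Borel condition.

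Under a fixed strategy of I, each node $h$ occurs in exactly one reachable position $(h,u(h))$. If the strategy is winning, $u$ is as required. By determinacy, it remains to defeat an arbitrary strategy of II. Fix one.

Choose $\gamma>0$ with $a+\gamma<v$. By Lemma~\ref{lem:negative}, $L=\sup_\tau\E^\tau(f^-)$ is finite. Put $b(h)=-(L+1)/c(h)$. We construct a subtree $R$ containing $o$ and a pure strategy $\tau$. To each $h\in R$ we attach a finite run that is consistent with the strategy of II, extends the run attached to the parent of $h$, and ends in a position $(h,r(h))$. Let $h\in R$ have depth $n$.
\begin{itemize}
\item If $h$ is an opponent node, let $\tau(h)$ be the child chosen by II, and add it to $R$.
\item If $h$ is a chance node, let $S(h')$, for each child $h'$, be the set of values $\varphi(h')$ over the legal moves $\varphi$ that II answers with $h'$. Add $h'$ to $R$ if $S(h')\neq\emptyset$. Extend the run by one of these moves and its answer, chosen so that
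\begin{equation}\label{eq:attach}
r(h')\leq\max\bigl(\inf S(h')+\gamma2^{-n-1},\ b(h')-\gamma\bigr).
\end{equation}
The second term makes this possible when $\inf S(h')=-\infty$.
\end{itemize}
Extend $\tau$ arbitrarily outside $R$. Apply Lemma~\ref{lem:vc} to the distribution induced by $\tau$ and the number $a+\gamma$, and put $z(h)=\E^\tau_h(g)$ for $h$ consistent with $\tau$. Such a node has probability $c(h)$, so $z(h)\geq b(h)$.

We find a play $\pi$ in $R$ with $r(\pi_n)\leq z(\pi_n)-\gamma2^{-n}$ for all $n$. This holds at the root. At an opponent node we follow $\tau$, which changes neither $r$ nor $z$. At a chance node $h=\pi_n$, the move $\varphi=z(\cdot)-z(h)+r(h)$ is legal. Let $h'$ be the answer of II. Then $h'\in R$ and $\inf S(h')\leq\varphi(h')\leq z(h')-\gamma2^{-n}$. By~\eqref{eq:attach}, we may take $\pi_{n+1}=h'$.

The runs attached to the nodes of $\pi$ form an infinite run consistent with the strategy of II. Since $r\leq z$ on $\pi$ and $z$ is a minorant of $f$ along $\pi$, player I wins this run.
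\end{proof}

We now encode approximations of every precision in just two martingales. The second one acts as a penalty that may be given an arbitrarily small weight.

\begin{lemma}\label{lem:cert}
Let $q\leq v$ be real. There are a difference $m$ of two non-negative martingales with $m(o)=q$, and a non-negative martingale $U$ with $U(o)\leq1$, such that for every $\kappa>0$:
\begin{enumerate}
\item[(a)] $m-\kappa U$ is a minorant of $f$;
\item[(b)] if $q=v$, there is a pure strategy $\tau_\kappa$ such that $-m-\kappa U$ is a minorant of $-f$ along all plays consistent with $\tau_\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
As the claims concern all $\kappa>0$, the bound $U(o)\leq1$ can be ensured at the end by rescaling. Lemmas~\ref{lem:negative} and~\ref{lem:martin} give a martingale $u_0$ with $u_0(o)<q-1$ that is a minorant of $-f^-$, hence of $f$. From any node there is a path along which a given martingale never decreases. It follows that $u_0\leq0$.

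We construct martingale minorants $u_0\leq u_1\leq\dots$ of $f$ with $u_k(o)=q-4^{-k}$ for $k\geq1$. Given $u_k$, take from Lemma~\ref{lem:martin} a martingale minorant $u'$ of $f$ with $u'(o)=q-4^{-k-1}$, and let $D=(u'-u_k)^+$. This function is unchanged by moves of the opponent. At a chance node $h$, its mean $\bar D(h)$ over the children is finite and at least $D(h)$. Define $e_k(o)=D(o)$, keep $e_k$ unchanged at moves of the opponent, and set
\[
e_k(h')=D(h')\,e_k(h)/\bar D(h)
\]
for the children of a chance node $h$, with value $0$ if $\bar D(h)=0$. By induction on the depth, $e_k$ is a martingale with $0\leq e_k\leq D$. Thus $u_{k+1}=u_k+e_k\leq\max(u_k,u')$ is a martingale minorant with the required value at the root.

Let $m=u_0+\sum_ke_k$ and $U=\sum_k2^ke_k$. Both series converge at the root, and $m(o)=q$. Moreover,
\[
m-2^{-k}U\leq m-\sum_{i\geq k}e_i=u_k,
\]
which proves (a). This property persists if $U$ is increased.

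Assume now that $q=v$. For each $k$, choose a pure $\tau^k$ with $\E^{\tau^k}(f)<q+4^{-k}$. By Lemma~\ref{lem:vc}, there is a lower semicontinuous $g_k\geq f$, bounded below, with $\E^{\tau^k}(g_k)<q+4^{-k}$. For $h$ consistent with $\tau^k$, put $w_k(h)=\E^{\tau^k}_h(g_k)$. Then $-w_k$ is a minorant of $-f$ along the plays consistent with $\tau^k$.

Apply Lemma~\ref{lem:sound} in the subtree rooted at such an $h$, with $C$ the set of all its nodes. It gives $u_i(h)\leq\E_h^{\tau^k}(f)\leq w_k(h)$ for all $i$, and so $m(h)\leq w_k(h)$. Extend $w_k-m$ to $T$ by giving each inconsistent node the value at its last consistent ancestor, which is an opponent node. The result is a non-negative martingale $e'_k$ with $e'_k(o)<4^{-k}$. Add $\sum_k2^ke'_k$ to $U$. Then $m+2^{-k}U\geq w_k$ at all nodes consistent with $\tau^k$, which proves (b).
\end{proof}

\section{The structure of guarantees in games}\label{sec:main}

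We fix a game with public observations, or a tree game, and a universally unambiguously integrable payoff $\bar f=(f_1,\dots,f_d)$.

\subsection{Finite vectors}

\paragraph{Proof overview.}
Fixing the controller's strategy turns its nodes into chance nodes. Lemma~\ref{lem:cert} then provides $d$ martingales and a penalty. In each phase, we preserve the expectations of the $d$ martingales and do not increase that of the penalty. By Theorem~\ref{thm:pomdp}, the latter requirement costs no extra action.

To achieve a vector, we only preserve $d-1$ differences and maximise the last martingale. If this gives no gain, the penalty remains under control. If it gives a gain, the gain pays for a fixed positive weight on the penalty, which is merged into the $d$ payoffs from then on.

\paragraph{Formal statement and proof.}

\begin{theorem}\label{thm:main}
Let $\sigma$ be a strategy and let $\q\in\R^d$ satisfy $\q\leq\Val(\sigma)$.
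\begin{enumerate}
\item There is a strategy $\sigma'$ of degree at most $d$ in every phase such that $\q\leq\Val(\sigma')$, and $\Val_j(\sigma')=q_j$ whenever $\Val_j(\sigma)=q_j$. In particular, every guarantee in $\R^d$ is the guarantee of such a strategy.
\item There is a strategy $\sigma''$ of degree at most $d-1$ in every phase such that $\q\leq\Val(\sigma'')$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:unfold}, we may assume that we have a tree game. Delete all nodes that are inconsistent with $\sigma$. The strategies constructed below stay in the remaining tree, and are extended by pure choices outside it.

Regard the controller nodes as chance nodes governed by $\sigma$, and apply Lemma~\ref{lem:cert} to each pair $(f_j,q_j)$. This gives $m_j$ and $U_j$, and strategies $\tau_{j,\kappa}$ when $q_j=\Val_j(\sigma)$. Let $U=\sum_jU_j$. Then $U(o)\leq d$, and properties (a) and (b) hold with $U$ in place of each $U_j$.

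\emph{Payoffs for a phase.} Let $h$ be an entry. Turn its phase into a tree game $T_h$ without opponent nodes, by prolonging each exit into an infinite non-branching path on which the $m_j$ and $U$ are constant. In $T_h$, the controller nodes again belong to the controller. Under $\sigma$, the values of $U$ along the play form a non-negative martingale in the usual sense, and those of $m_j$ form a difference of two such martingales. They therefore converge almost surely to integrable limits.

On plays of $T_h$ where all these limits exist and are finite, let $Y_j$ be the limit of $m_j$ and $Z$ the limit of $U$. On the other plays, let $Y_j=0$ and $Z=+\infty$. Thus the limits exist almost surely under every strategy for which $Z$ is integrable.

Let $\kappa>0$. By (a), the limit superior of $m_j-\kappa U$ is less than $+\infty$ on every play of $T_h$. So this function is a minorant of its own limit superior, which almost surely equals $Y_j-\kappa Z$. Lemma~\ref{lem:sound}, with $C=T_h$, gives
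\begin{equation}\label{eq:lower}
\E_h^\sigma(Y_j-\kappa Z)\geq m_j(h)-\kappa U(h).
\end{equation}
If $q_j=\Val_j(\sigma)$ and $h$ is consistent with $\tau_{j,\kappa}$, then so is its whole phase. In the same way, (b) gives
\begin{equation}\label{eq:upper}
\E_h^\sigma(-Y_j-\kappa Z)\geq-m_j(h)-\kappa U(h).
\end{equation}

\emph{Proof of Item 1.} In each $T_h$, apply Theorem~\ref{thm:pomdp} to the tuples $(Y_1,\dots,Y_d)$ and $(-Z)$. The resulting strategies together define $\sigma'$, of degree at most $d$ in each phase. In each phase, the expectations of the $Y_j$ are unchanged and that of $Z$ has not increased. Hence~\eqref{eq:lower} and~\eqref{eq:upper} hold for $\sigma'$, for all $\kappa>0$.

Let $C$ be the set of entries and let $y=\pm m_j-\kappa U$. An exit and its children have the same value of $y$. Therefore $\bar y_h=\pm Y_j-\kappa Z$ almost surely under $\sigma'$, whatever the opponent does. Lemma~\ref{lem:sound} and (a) yield $\E^{\sigma',\tau}(f_j)\geq q_j-d\kappa$ for every $\tau$. When $q_j=\Val_j(\sigma)$, Lemma~\ref{lem:sound} and (b) yield
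\begin{equation}\label{eq:response}
\E^{\sigma',\tau_{j,\kappa}}(f_j)\leq q_j+d\kappa.
\end{equation}
Since $\sigma'$ does not depend on $\kappa$, letting $\kappa$ tend to $0$ proves Item 1.

\emph{Proof of Item 2.} We define $\sigma''$ and weights $\lambda\colon T\to[0,\infty)$ phase by phase, starting from $\lambda(o)=0$. Let $h$ be an entry whose weight is defined. In $T_h$, apply Theorem~\ref{thm:pomdp} to the tuples
\[
(Y_1-Y_d,\dots,Y_{d-1}-Y_d)\qquad\text{and}\qquad(Y_d-\lambda(h)Z,\,-Z).
\]
This defines $\sigma''$ in the phase, with degree at most $d-1$ and with all $Y_j$ and $Z$ integrable. There is $t\geq0$ such that
\[
\E_h^{\sigma''}(Y_j-\lambda(h)Z)=\E_h^\sigma(Y_j-\lambda(h)Z)+t\qquad\text{for all }j,
\]
and if $t=0$, then $\E_h^{\sigma''}(Z)\leq\E_h^\sigma(Z)$. If $\lambda(h)=0$ and $t>0$, choose $\lambda'>0$ with $\lambda'\,\E_h^{\sigma''}(Z)\leq t$. Otherwise let $\lambda'=\lambda(h)$. Give weight $\lambda'$ to all other nodes of the phase and to the children of its exits.

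Fix $j$ and $\kappa>0$. Define $y=m_j-\lambda U$ at nodes of positive weight, and $y=m_j-\kappa U$ at nodes of weight zero. Along every play, the coefficient of $U$ is eventually a positive constant. By (a), $y$ is a minorant of $f_j$. With $C$ again the set of entries, we check that $\E_h^{\sigma''}(\bar y_h)\geq y(h)$ for all $h\in C$, using~\eqref{eq:lower} for the last inequality in each case.
\begin{itemize}
\item If $\lambda(h)>0$, then $\E_h^{\sigma''}(\bar y_h)=\E_h^\sigma(Y_j-\lambda(h)Z)+t\geq y(h)$.
\item If $\lambda(h)=0$ and $t=0$, then $\E_h^{\sigma''}(\bar y_h)=\E_h^{\sigma''}(Y_j-\kappa Z)\geq\E_h^\sigma(Y_j-\kappa Z)\geq y(h)$.
\item If $\lambda(h)=0$ and $t>0$, then $\E_h^{\sigma''}(\bar y_h)=\E_h^{\sigma''}(Y_j-\lambda'Z)\geq\E_h^\sigma(Y_j)\geq y(h)$, as $Z\geq0$.
\end{itemize}
Lemma~\ref{lem:sound} gives $\E^{\sigma'',\tau}(f_j)\geq q_j-d\kappa$ for every $\tau$. As $\sigma''$ does not depend on $\kappa$, this proves Item 2.
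\end{proof}

\subsection{Vectors with infinite entries}

Already in finite MDPs, a vector with an infinite entry may be out of reach of finite mixtures of pure strategies~\cite[Ex.~6.3]{MR25}, and hence of strategies of finite degree. One countable lottery, with fixed weights, always repairs this.

\begin{corollary}\label{cor:infinite}
Let $\sigma$ be any strategy. There are strategies $\sigma_n$, for $n\geq1$, of degree at most $d$ in every phase, with the following properties.
\begin{enumerate}
\item $\Val_j(\sigma_n)$ equals $\Val_j(\sigma)$ if the latter is real, is at least $4^n$ if it is $+\infty$, and is at most $-4^n$ if it is $-\infty$.
\item The mixture $\mu$ that selects $\sigma_n$ with probability $2^{-n}$ satisfies $\Val(\mu)=\Val(\sigma)$.
\end{enumerate}
In particular, in a POMDP, every expected payoff vector in $\bar\R^d$ is obtained exactly by mixing countably many pure strategies.
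\end{corollary}
\begin{proof}
Fix $n$. Let $q_j=\Val_j(\sigma)$ if this is real, and $q_j=4^n$ if it is $+\infty$. If it is $-\infty$, choose $\tau$ with $\E^{\sigma,\tau}(f_j)<-4^n$. By monotone convergence, this inequality also holds for $\max(f_j,-M)$ when $M$ is large. Replace $f_j$ by this larger payoff, and let $q_j\in[-M,-4^n]$ be its guarantee under $\sigma$. Item 1 of Theorem~\ref{thm:main} now provides $\sigma_n$.

If $\Val_j(\sigma)=+\infty$, then $\Val_j(\mu)\geq\sum_n2^n=+\infty$. If $\Val_j(\sigma)=-\infty$, then $\sup_\tau\E^{\mu,\tau}(f_j^-)\geq2^n$ for all $n$, so $\Val_j(\mu)=-\infty$ by Lemma~\ref{lem:negative}. If $\Val_j(\sigma)=q_j$ is real, then $\Val_j(\mu)\geq q_j$. In this case, $m_j$, $U_j$ and $\tau_{j,\kappa}$ can be chosen independently of $n$. Then~\eqref{eq:response} holds for all $\sigma_n$ with the same $\tau_{j,\kappa}$, and $\Val_j(\mu)\leq q_j$ follows. The last claim follows from Lemma~\ref{lem:split}.
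\end{proof}

\subsection{Optimality}

\begin{example}[Degree $d$ is needed to match a vector]\label{ex:d}
Let the controller choose once among $d+1$ actions with payoffs $\mathbf0,\mathbf e_1,\dots,\mathbf e_d$. Only the uniform distribution has expected payoff $\one/(d+1)$.\hfill$\lhd$
\end{example}

\begin{example}[Degree $d-1$ can be needed in every round]\label{ex:simplex}
In each round, the opponent stops or continues. If the opponent continues in round $n$, the controller chooses $a_n\in\{1,\dots,d\}$. The position after $n$ rounds is
\[
\p_n=\sum_{i=1}^n2^{-i}\mathbf e_{a_i}+2^{-n}\one/d,
\]
and its entries sum to $1$. The payoff is the position at which the opponent stops, or $\lim_n\p_n$ if this never happens. Uniform choices make the position a bounded martingale, so they guarantee $\one/d$.

Consider any strategy $\sigma$ that achieves $\one/d$. For an opponent node $h$, let $\p(h)$ be the position and $\q(h)$ the guarantee of $\sigma$ from $h$. The option to stop gives $\q(h)\leq\p(h)$, and equality holds at the root. Suppose that equality holds at $h$. If $\alpha$ is the distribution that $\sigma$ uses next and $h_a$ is the node reached by action $a$, then
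\[
\p(h)\leq\sum_a\alpha(a)\q(h_a)\leq\sum_a\alpha(a)\p(h_a).
\]
The entries of both outer vectors sum to $1$, so the three vectors are equal. This forces $\alpha$ to be uniform and $\q(h_a)=\p(h_a)$ for all $a$. By induction, $\sigma$ uses all $d$ actions in every round.\hfill$\lhd$
\end{example}

\begin{example}[Observations must be public]
If the opponent secretly picks one of $n$ numbers and the controller must guess it, then guaranteeing success with probability $1/n$ requires all $n$ actions, although $d=1$.\hfill$\lhd$
\end{example}

\section{Mixing pure strategies against an opponent}\label{sec:mixing}

We now ask whether the phases can be dispensed with if one is content with approximation. This is possible when the opponent moves a bounded number of times.

\begin{corollary}
Assume that all payoffs take values in $[0,1]$ and that each play contains at most $k$ opponent nodes. If $\q\in\R^d$ is achievable and $\varepsilon>0$, a mixture of at most $N=\lceil d^{k+1}/\varepsilon\rceil$ pure strategies achieves $\q-\varepsilon\one$.
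\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:split}, $\q$ is achieved by drawing, at each entry, one of at most $d$ pure strategies for the phase. A single uniform seed $s\in[0,1)$ implements all these lotteries: split $[0,1)$ into at most $d$ intervals, select the one containing $s$, and rescale it to $[0,1)$ to obtain the next seed. Each initial seed defines a pure strategy. For a fixed pure $\tau$ and fixed outcomes of all chance nodes, the play is a step function of $s$ with at most $d^{k+1}$ pieces. Drawing $s$ uniformly from $\{0,1/N,\dots,(N-1)/N\}$ thus changes each expectation by at most $d^{k+1}/N$.
\end{proof}

In general, for non-negative payoffs and an achievable $\q\in[0,\infty)^d$, mixing $d$ pure strategies achieves $\q/d$. Indeed, Item 2 of Theorem~\ref{thm:main}, applied to $f_j$ alone, gives a pure strategy that guarantees $q_j$ on that dimension, and we choose $j$ uniformly. We show that this ratio cannot be improved.

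Say that $\sigma$ \emph{randomises finitely often} if, against every pure $\tau$, almost every play contains only finitely many nodes where $\sigma$ is not Dirac.

\begin{theorem}\label{thm:gap}
Let $d\geq2$ and let $\beta\in(0,1)$ be rational. There is a perfectly observed game with three states, finitely many actions, deterministic transitions and payoffs in $[0,1]^d$, in which $\beta\one$ is achievable, but
\[
\sum_{j=1}^d\Val_j(\sigma)\leq\frac{\beta}{1-\beta}
\]
whenever $\sigma$ randomises finitely often or is a mixture of countably many pure strategies. Such strategies thus guarantee at most a fraction $1/(d(1-\beta))$ of $\beta$ on some dimension.
\end{theorem}
\begin{proof}
\emph{The game.} A rational position $\p\in(0,1]^d$ starts at $\beta\one$. In each round, the opponent either stops, with payoff $\p$, or announces a rational vector $\w$ with $\p\pm\w\in(0,1]^d$. The controller then moves to $\p+\w$ or $\p-\w$. Plays that never stop have payoff $\one$. Fair choices of sign make the position a bounded martingale, and so achieve $\beta\one$.

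Three states suffice: one for each player, and a sink reached by stopping. The opponent encodes $\w$ by the number of times it takes a self-loop before passing the turn. The payoff function decodes the positions from the play, and is $\one$ if an announcement is illegal or the sink is never reached. It differs from $\one$ on countably many plays only, so it is measurable.

\emph{A potential.} Let $\sigma$ randomise finitely often. At the start of a round, let $\p$ be the position and $\q$ the guarantee of $\sigma$ from the current node. The option to stop gives $\mathbf0\leq\q\leq\p$. For any announcement, the guarantee $\q'$ at the start of the next round has mean at least $\q$ under the choice of $\sigma$. Define
\[
\Phi(\q,\p)=\sum_{\ell=1}^dq_\ell\Bigl(\frac1{p_\ell}-1\Bigr)=\sum_{\ell=1}^d\theta_\ell(1-p_\ell),\qquad\text{where }\theta_\ell=\frac{q_\ell}{p_\ell}.
\]
This function is linear and non-decreasing in $\q$. At the start of a round, each of its $d$ terms lies in $[0,1]$.

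Fix $\eta\in(0,1)$ and put $\gamma=\eta/d$. We define a pure strategy of the opponent. It stops if $\Phi<1+\eta$. Otherwise there are two indices $i\neq j$ whose terms are at least $\gamma$. For $\ell\in\{i,j\}$, we then have $\theta_\ell\in[\gamma,1]$ and $p_\ell\leq1-\gamma$. Let $\delta=\gamma2^{-r-2}$, where $r$ is the number of earlier rounds in which $\sigma$ randomised. Consider the vector $\w$ with
\[
w_i=\delta\theta_jp_i,\qquad w_j=-\delta\theta_ip_j,
\]
and all other entries zero. It satisfies $\p\pm\w\in(0,1]^d$. We use the inequality $1/(1+t)\geq1-t+t^2/2$, valid for $|t|<1$. The first-order terms cancel, and for both signs
\[
\Phi(\q,\p\pm\w)-\Phi(\q,\p)\geq\tfrac12\delta^2\theta_i\theta_j(\theta_i+\theta_j)\geq\delta^2\gamma^3.
\]
The opponent announces a nearby rational vector, still supported on $\{i,j\}$ and satisfying $|w_\ell|\leq\delta p_\ell$, for which both differences are at least $\delta^2\gamma^3/2$.

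\emph{Evolution of the potential.} Let $\p'$ be the next position. If $\sigma$ answers deterministically, then $\q'\geq\q$, so $\Phi$ increases by at least $\delta^2\gamma^3/2$. If $\sigma$ randomises, the mean of $\Phi(\q',\p)$ is at least $\Phi(\q,\p)$, and
\[
|\Phi(\q',\p')-\Phi(\q',\p)|\leq\sum_{\ell\in\{i,j\}}\frac{q'_\ell}{p'_\ell}\cdot\frac{|w_\ell|}{p_\ell}\leq2\delta.
\]
Let $\Phi_n$ be the potential after $n$ rounds, frozen when the opponent stops. Let $R_n$ be the sum of $2\delta$ over those of the first $n$ rounds in which $\sigma$ randomised. Then $0\leq R_n\leq\gamma$, and $\Phi_n+R_n$ is a bounded submartingale.

Almost surely, $\sigma$ is eventually deterministic and $\delta$ is eventually constant. From then on, each round increases $\Phi$ by at least a fixed positive amount. Since $\Phi\leq d$, the opponent stops almost surely, and does so with $\Phi<1+\eta$. Dominated convergence gives $\Phi_0\leq1+\eta+\gamma$. As $\eta$ is arbitrary and $\Phi_0=(1/\beta-1)\sum_j\Val_j(\sigma)$, the claimed bound follows.

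\emph{Mixtures.} The behavioural form of a mixture of $N$ pure strategies randomises only where the pure strategies still consistent with the history disagree. Each such move discards one of them, so this happens at most $N-1$ times on each consistent play. The bound therefore holds for finite mixtures. Conditioning a countable mixture on a finite set of mass at least $1-\varepsilon$ changes every expected payoff by at most $\varepsilon$, so the bound holds for countable mixtures too.
\end{proof}

\appendix
\section{Continuous payoffs}\label{app:closed}

In finite POMDPs, the set of expected payoffs is closed for continuous payoffs that are square integrable under all strategies~\cite[Thm.~7.6]{MR25}. Main and Randour leave open whether integrability under all strategies is enough. It is not.

\begin{example}
Consider an MDP with an initial state $s$ and an absorbing state $t$. Both actions $a$ and $b$ of $s$ lead to each state with probability $1/2$. Let $N$ be the number of visits to $s$. Define $f=N+2^{k-1}-1$ if $b$ is first played at the $k$th visit, and $f=N$ if it is never played. The payoff $f$ is locally constant at plays that reach $t$. It equals $+\infty$ on the other plays, and is at least $n$ on all plays that visit $s$ at least $n$ times. It is therefore continuous as a function into $\bar\R$.

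Under every strategy, $\Pb(N\geq k)=2^{1-k}$ and $\E(N)=2$. The pure strategy that first plays $b$ at the $k$th visit has expected payoff $3-2^{1-k}$, and the one that never plays $b$ has expected payoff $2$. By Kuhn's theorem, $f$ is integrable under all strategies, and its set of expected payoffs is $[2,3)$. Neither this set nor the set of achievable values is closed.\hfill$\lhd$
\end{example}

\end{document}
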